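# Control Geometry Does Not Define an Arrow of Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured, on numerical evidence, that the Hamiltonian least susceptible to the available controls also has the most random eigenstates and the least slow dynamical structure. We show analytically that this correspondence cannot hold in general, whichever measure of randomness is used. For the mixed-field Ising chain, two controls suffice to place the susceptibility minimum at any prescribed point. The rankings produced by different controls form cycles that join any two points of the phase diagram. If generic Ising chains count as chaotic, a diagnostic that is maximal at every susceptibility minimum must therefore be constant. The failure is also typical. At every size $N\ge4$ and every regularization, and for almost every restricted set of controls, the susceptibility shares no extremum with a given diagnostic, except at singular or fully stationary points of that diagnostic. We close with an exact sum rule that does connect susceptibility, entanglement and relaxation.

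## I. Introduction

Random-matrix statistics tell us whether a many-body system is chaotic [2], but say little about which of two chaotic systems is more so. Finer measures have been built from eigenstate entanglement [3], from Hamiltonian learning [4], and from the sensitivity of eigenstates to a perturbation [5,6]. This sensitivity depends strongly on the perturbation chosen [7], which has motivated the study of several perturbations at once [8,9].

Abdelshafy and Rodriguez-Nieva [1] proposed to remove that dependence by summing the susceptibility over an orthonormal basis of the available controls. For the mixed-field Ising model (MFIM), they found numerically that the sum is smallest near the point of greatest eigenstate randomness. They conjectured that minimal susceptibility is equivalent to maximal randomness, and to broad spectra with only hydrodynamic slow modes. They expect this picture to extend to generic local systems, and propose it for devices with restricted controls.

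The conjecture equates quantities of different kinds. Randomness belongs to one Hamiltonian, while the susceptibility also depends on the family containing it. Can a single ordering of Hamiltonians, an "arrow of chaos," be compatible with all families? We show that it cannot.

### A. Summary of key results

We use the definitions of Ref. [1] and obtain four results.

1. The susceptibility minimum can be placed at any point of the MFIM, including points with arbitrarily narrow spectral lines (Theorem 1).
2. The comparisons made by different control manifolds form cycles. No measure of chaos intrinsic to the Hamiltonian satisfies the conjecture (Theorem 2).
3. Exact coincidence of the extrema fails for almost every control manifold, including almost every small deformation of the one in Ref. [1] (Theorem 3).
4. For a complete set of local controls, the susceptibility integrated over the regularization scale determines the mean eigenstate purity (Theorem 4).

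Our starting point is known. A perturbation that is a commutator of the Hamiltonian with a local operator has a local adiabatic gauge potential [6], a fact central to weak integrability breaking [10,11]. Reference [1] itself notes the resulting loss of low-frequency weight for one probe. To our knowledge, the cycles and the generic result are new. The argument from cycles parallels the consistency test for revealed preferences in economics [12].

### B. Outline of work

Sections II and III state the conjecture and introduce the models. Section IV moves the minimum, and Sec. V constructs the cycles. Section VI treats generic and complete sets of controls, and Sec. VII discusses the scope of the results. Two calculations are left to the appendices.

## II. Formalism

### A. A brief review of the geometric susceptibility

Consider $N$ qubits, with $\mathcal D=2^N$ and inner product $\langle V,W\rangle=\mathrm{Tr}(V^\dagger W)/(N\mathcal D)$. Norms refer to this inner product. For a Hamiltonian $H$ with transition frequencies $\omega_{mn}=E_m-E_n$, the regularized geometric tensor is

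$$G_H(V,W)=\frac1{\mathcal D}\sum_{m,n}\frac{\omega_{mn}^2}{(\omega_{mn}^2+\mu^2)^2}\,V_{nm}W_{mn}.\tag{1}$$

It is a real, positive semidefinite form on Hermitian operators, and $H$ is a null vector.

A *control manifold* $\mathcal M$ is a real linear space of Hermitian operators, with orthonormal basis $L_1,\dots,L_M$. For $H\in\mathcal M$ normalized to $\|H\|=1$, the geometric susceptibility and its rescaled limit are [1]

$$\mathfrak g_{\mathcal M}(H)=\sum_{\alpha=1}^M G_H(L_\alpha,L_\alpha),\qquad \tilde{\mathfrak g}_{\mathcal M}(H)=\limsup_{\mu\to0}\lim_{N\to\infty}\frac{2\mu}{N}\,\mathfrak g_{\mathcal M}(H).\tag{2}$$

We define $\tilde G_H(V,V)$ in the same way. The upper limit avoids assuming convergence. We also allow the value $+\infty$, which hydrodynamic tails may produce [13].

The matrix elements of $i[H,S]$ are $i\omega_{mn}S_{mn}$. Since $\omega^4\le(\omega^2+\mu^2)^2$,

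$$G_H\big(i[H,S],\,i[H,S]\big)\le N\|S\|^2\tag{3}$$

for all $N$ and $\mu$. If $S$ is a sum of traceless single-spin operators, this direction contributes nothing to $\tilde{\mathfrak g}$.

### B. The conjectured connection with randomness and dynamics

Write $H\simeq H'$ if the two Hamiltonians differ by single-spin rotations and a positive factor. A *diagnostic* is any real function $R$ with $R(H)=R(H')$ whenever $H\simeq H'$. It may be evaluated at a fixed size or in the thermodynamic limit. Examples are the entanglement measure of Ref. [3], any function of the level statistics, and the slowest relaxation rate among operators of a given range.

For a diagnostic that increases with chaos, the conjecture of Ref. [1] reads

$$\operatorname*{arg\,min}_{H\in\mathcal M,\ \text{chaotic}}\tilde{\mathfrak g}_{\mathcal M}(H)=\operatorname*{arg\,max}_{H\in\mathcal M,\ \text{chaotic}}R(H).\tag{4}$$

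Its *weak form* requires only that every minimizer on the left be a maximizer on the right.

## III. Model & Control Parameters

We work on a ring of even length $N\ge4$. The symbols $X$, $ZZ$, $XZ$ and so on denote the uniform sums $\sum_iX_i$, $\sum_iZ_iZ_{i+1}$, $\sum_iX_iZ_{i+1}$. The MFIM is

$$H(g,h,J)=gX+hZ+J\,ZZ,\qquad g,h,J>0.\tag{5}$$

We also use chains with different fields on the even and odd sublattices $A$ and $B$:

$$K(g_A,h_A;g_B,h_B)=ZZ+\sum_{i\in A}(g_AX_i+h_AZ_i)+\sum_{j\in B}(g_BX_j+h_BZ_j).\tag{6}$$

Reference [1] does not formally define "chaotic," but takes energy to be the only conserved quantity in that regime. We accept any definition that respects $\simeq$ and has the following consequence.

**(C)** For a chaotic, normalized MFIM, the spectral measure of $X-gH$ has no delta function at $\omega=0$ in the thermodynamic limit.

Here $X-gH$ is the part of $X$ orthogonal to the energy. In Appendix A we adapt the method of quadratic charges [14,15] to show that (C) implies

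$$\tilde G_H(X,X)\ge 2.7\,gJh^4>0.\tag{7}$$

This is our only use of (C).

## IV. Moving the Susceptibility Minimum

### A. Exact landscape along a line cut

Fix a normalized MFIM $H_0=H(g_0,h_0,J_0)$. Consider a device with two knobs, the strength of $H_0$ and a uniform field along $y$:

$$\mathcal M_0=\mathrm{span}\{H_0,Y\},\qquad H_\varphi=\cos\varphi\,H_0+\sin\varphi\,Y,\qquad|\varphi|<\pi/2.$$

**Theorem 1.** *The Hamiltonian $H_\varphi$ is a spin rotation of $H=H(g,h,J)$, where $h=h_0\cos\varphi$, $J=J_0\cos\varphi$ and $g^2=1-h^2-J^2$. For all $N$ and $\mu$,*

$$\mathfrak g_{\mathcal M_0}(H_\varphi)=\frac{g^2-g_0^2}{g^2(1-g^2)}\,G_H(X,X)+\frac{g_0^2}{g^2}\,G_H(Y,Y),\qquad G_H(Y,Y)\le\frac N{4g^2}.\tag{8}$$

*Hence $\tilde{\mathfrak g}_{\mathcal M_0}(H_0)=0$, whereas $\tilde{\mathfrak g}_{\mathcal M_0}(H_\varphi)>0$ at every chaotic point with $\varphi\ne0$.*

*Proof.* Define $\psi$ by $g\cos\psi=g_0\cos\varphi$ and $g\sin\psi=\sin\varphi$, and let $U=e^{-i\psi Z/2}$. Then

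$$H_\varphi=UHU^\dagger,\qquad U^\dagger YU=\sin\psi\,X+\cos\psi\,Y.$$

The unit vector of $\mathcal M_0$ orthogonal to $H_\varphi$ is $(Y-\sin\varphi\,H_\varphi)/\cos\varphi$. Therefore $\mathfrak g_{\mathcal M_0}(H_\varphi)=G_{H_\varphi}(Y,Y)/\cos^2\varphi$.

The matrices $H$ and $X$ are real and $Y$ is imaginary, so $G_H(X,Y)=0$. Rotating by $U$ and using $\tan^2\varphi=(g^2-g_0^2)/(1-g^2)$ gives the identity. The bound follows from $i[H,Z]=2gY$ and Eq. (3). Positivity follows from Eq. (7). ∎

The manifold $\mathcal M_0$ thus sweeps the line of fixed $h/J$, from $g_0/J_0$ upward. Changing $g_0/J_0$ does not alter the entanglement or the spectrum at any point still on the line. It does move the minimum, which always sits at the starting point.

The effect is already large at the size studied in Ref. [1]. The proof of Eq. (8) applies to the open chain used there, because the boundary fields commute with $Z$. Take $N=14$, $\mu=5\sqrt{2\pi N}/2^N$ and $(g_0,h_0)/J_0=(0.7,0.3)$. Then

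$$2\mu\,\mathfrak g_{\mathcal M_0}(H_0)/N\le\mu/(2g_0^2)<0.005.$$

Averaging over only a tenth of the eigenstates raises this by at most a factor of ten. The minimum reported in Ref. [1], at $(1.05,0.3)$, is about $1$.

### B. Stability of the displaced minimum

At $\varphi=0$ the second knob merely rotates the spins. This need only hold approximately. Replace $Y$ by

$$T=\sqrt{1-\delta^2}\,Y+\delta W,\qquad 0<\delta<1,$$

where $W\in\mathrm{span}\{X,Z,ZZ\}$ is a unit vector orthogonal to $H_0$. Each $H_\varphi$ is still a rotation of a normalized $H\in\mathrm{span}\{X,Z,ZZ\}$. For generic $W$, the ratio $h/J$ now changes to first order along the whole family.

Fix a compact interval of $\varphi$ containing $0$. Over this interval, let $G_+$ be the largest eigenvalue of $G_H$ on $\mathrm{span}\{X,Z,ZZ\}$, and let $G_-$ be the smallest value of $G_H(X,X)$.

The real part of $U^\dagger TU$ is $\sqrt{1-\delta^2}\sin\psi\,X+\delta W'$, with $\|W'\|\le1$ and $|\sin\psi|\ge\sqrt{1-\delta^2}\,|\sin\varphi|$. The imaginary part has no cross term with it. The triangle inequality gives

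$$\sqrt{\mathfrak g(H_\varphi)}\ge(1-\delta^2)|\sin\varphi|\sqrt{G_-}-\delta\sqrt{G_+},\qquad \sqrt{\mathfrak g(H_0)}\le\delta\sqrt{G_+}+\frac{\sqrt N}{2g_0}.$$

Every minimizer on the interval therefore obeys

$$(1-\delta^2)|\sin\varphi|\le2\delta\sqrt{\frac{G_+}{G_-}}+\frac1{2g_0}\sqrt{\frac N{G_-}}.\tag{9}$$

With the scaling $G_\pm\propto N/\mu$ reported in Ref. [1], the minimum stays within $O(\delta+\sqrt\mu)$ of the prescribed point.

### C. Spectral response at the minimum

The minimum need not have broad spectra or fast relaxation. Take $g_0\ll1$. The unit operator $T_1=(J_0Z-h_0ZZ)/\sqrt{h_0^2+J_0^2}$ is uniform and orthogonal to the energy. It obeys $\|[H_0,T_1]\|^2\le8g_0^2$, so

$$\langle T_1(t),T_1\rangle\ge1-4g_0^2t^2.\tag{10}$$

This is a nonhydrodynamic mode with an arbitrarily long lifetime.

The control $Y$ also has narrow lines. Split it into six orthogonal parts $Y_k$, according to the direction of the spin flip and the sum $m\in\{0,\pm2\}$ of the two neighbors. Their frequencies under $h_0Z+J_0ZZ$ are $\omega_k=\pm2(h_0+mJ_0)$. Each $Y_k$ consists of Pauli strings of weight at most three, so

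$$\|[H_0,Y_k]-\omega_kY_k\|=g_0\|[X,Y_k]\|\le6g_0\|Y_k\|.$$

Since $\sum_k\|Y_k\|\le\sqrt6$, the spectral weight of $Y$ farther than $\eta$ from all six frequencies is at most $216g_0^2/\eta^2$. Both features occur at a point where $\tilde{\mathfrak g}=0$.

## V. Geometric Susceptibility and Eigenstate Randomness

One might hope that some suitably chosen diagnostic still follows these minima. We now exclude this without computing any eigenstate.

### A. Comparisons between Ising chains

Write $K\to K'$ if $K+i[K,S]\simeq K'$, where $S$ is a sum of traceless single-spin operators, constant on each sublattice, with $[K,S]\neq0$.

The two-control manifold $\mathrm{span}\{K,i[K,S]\}$ then contains both $K$ and a copy of $K'$. By Eq. (3), $\tilde{\mathfrak g}$ vanishes at $K$, so $K$ is a global minimizer. If both chains are chaotic, the weak form of Eq. (4) requires

$$K\to K'\quad\Longrightarrow\quad R(K)\ge R(K').\tag{11}$$

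**Lemma 1.** *Let all transverse fields be positive, let $\lambda>1$, and let $\Delta=h_A'-h_A\ne0$. Then $K(g_A,h_A;g_B,h_B)\to K(g_A',h_A';g_B',h_B/\lambda)$ whenever*

$$g_A'^2\ge\frac{g_A^2}{\lambda^2}+\frac{\Delta^2}{\lambda^2-1},\qquad g_B'\ge\frac{g_B}\lambda.\tag{12}$$

*The same holds with $A$ and $B$ exchanged.*

*Proof.* Take

$$S=\tfrac12\sum_{i\in A}(-sX_i+pY_i+rZ_i)+\tfrac12\sum_{j\in B}r'Z_j.$$

Each bond has exactly one end in $A$, so

$$K+i[K,S]=\sum_{\langle ij\rangle}(\mathbf n\cdot\boldsymbol\sigma_i)Z_j+\sum_{i\in A}\mathbf b\cdot\boldsymbol\sigma_i+\sum_{j\in B}(g_BX_j+r'g_BY_j+h_BZ_j),$$

where $\mathbf n=(p,s,1)$ and $\mathbf b=h_A\mathbf n+g_A(1,r,-p)$. This is again an Ising chain, with axis $\mathbf n$ on sublattice $A$.

For $c\in[\lambda^{-2},1)$, choose

$$p^2=\lambda^2c-1,\qquad s^2=\lambda^2(1-c),\qquad r=\lambda^2\Delta/(g_As).$$

Then $|\mathbf n|=\lambda$, and we divide the Hamiltonian by $\lambda$. The longitudinal field on $A$ becomes $\mathbf b\cdot\mathbf n/\lambda^2=h_A+\Delta$. The squared transverse field on $A$ becomes

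$$\frac{g_A^2}{\lambda^2}\Big(1+p^2+r^2-\frac{r^2s^2}{\lambda^2}\Big)=g_A^2c+\frac{\Delta^2c}{1-c}.$$

As $c$ varies, this takes every value allowed by Eq. (12). On $B$ the fields become $h_B/\lambda$ and $g_B\sqrt{1+r'^2}/\lambda$, and we choose $r'$ to obtain $g_B'$. Single-spin rotations restore the form of Eq. (6). ∎

### B. Cycles

Set $J=1$ and consider

$$H_1=H(0.7,0.3,1),\qquad H_2=H(1.05,0.3,1),\qquad K_*=K(1,0.45;\,1,0.2).$$

The chain $H_2$ is the maximally chaotic point of Ref. [1], and $H_1$ lies in the chaotic window reported there.

Adding a $y$ field gives $H_1\to H_2$, as in Theorem 1. Lemma 1 with $\lambda=3/2$ gives $H_2\to K_*$, because $1\ge0.49+0.018$ and $1\ge0.7$. With the sublattices exchanged it gives $K_*\to H_1$, because $0.49\ge4/9+0.008$ and $0.7\ge2/3$. Thus

$$H_1\to H_2\to K_*\to H_1.\tag{13}$$

Such cycles connect the entire phase diagram.

**Theorem 2.**

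*(a) For any two MFIMs $H$ and $H'$, there is a nonempty open set of chains $K$ of the form (6) with $H\to K\to H'$.*

*(b) Suppose that chaotic chains are dense in the family (6). Any diagnostic obeying the weak form of Eq. (4) on all nearest-neighbor two-control manifolds takes a single value on all chaotic MFIMs.*

*(c) Suppose only that the three chains in Eq. (13) are chaotic. Then every diagnostic violates Eq. (4) on at least one of the three corresponding manifolds.*

*Proof.* (a) Let the fields of $H$ and $H'$ be $(g,h)$ and $(g',h')$, with unit exchange. Take $K=K(1,h_A;1,h_B)$.

For $K\to H'$, use Lemma 1 with the sublattices exchanged and $\lambda=h_A/h'$. Once $h_A$ is large enough, its inequalities hold strictly for every $0<h_B<h'$. Fix such an $h_A>h$.

For $H\to K$, use Lemma 1 with $\lambda=h/h_B$. Its inequalities hold strictly once $h_B$ is small enough. All these conditions persist under small changes of the four fields of $K$.

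(b) By (a), we can choose $K$ chaotic. Equation (11) gives $R(H)\ge R(H')$, and exchanging $H$ and $H'$ gives equality.

(c) If Eq. (4) held on all three manifolds, Eqs. (11) and (13) would give $R(H_1)=R(H_2)$. The copy of $H_2$ would then maximize $R$ on $\mathrm{span}\{H_1,Y\}$. By Theorem 1 it does not minimize the susceptibility there, a contradiction. ∎

Allowing a tolerance does not help. If $R$ is within $\epsilon$ of its maximum at every susceptibility minimum, the proof of (b) shows that $R$ varies by at most $2\epsilon$ over all chaotic MFIMs.

Nor does a different scalar invariant help. At the start of each arrow the whole rescaled tensor vanishes on the manifold. Parts (a) and (b) therefore survive replacing the trace by the largest eigenvalue, or changing the norm on the controls. Their proofs also apply unchanged on the hypercubic lattice in any dimension.

## VI. Beyond Special Control Manifolds

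### A. Generic controls

The manifolds above were built for the purpose. We now show that exact coincidence of the extrema is exceptional. This result concerns finite systems and needs no assumption about chaos.

Let $\mathcal L$ be any $n$-dimensional real space of Hermitian operators that contains

$$X,\quad Z,\quad XX,\quad YY,\quad ZZ,\quad XZ+ZX.\tag{14}$$

These six operators span the nearest-neighbor terms with the translation, reflection and time-reversal symmetries of the MFIM. Let $R$ be any real function on the unit sphere of $\mathcal L$. Call a point *regular* if $R$ is twice continuously differentiable near it and has nonzero gradient there.

**Theorem 3.** *Fix $N\ge4$, $\mu>0$ and $2\le M\le n-2$. For almost every $M$-dimensional subspace $\mathcal M\subset\mathcal L$, no regular point on the unit sphere of $\mathcal M$ is stationary for both $\mathfrak g_{\mathcal M}$ and $R|_{\mathcal M}$.*

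"Almost every" refers to the rotation-invariant measure on subspaces. A common extremum can thus survive only where $R$ is singular, or where $R$ is stationary under all perturbations in $\mathcal L$, including those that are not controls. The case $n=6$, $M=3$ covers small symmetric deformations of the manifold of Ref. [1].

The proof uses the derivative of the geometric tensor and its associated cubic form,

$$\Gamma_H(w;e)=\partial_\epsilon G_{H+\epsilon w}(e,e)\big|_{\epsilon=0},\qquad c_H(w)=\Gamma_H(w;w).$$

**Lemma 2.** *For almost every unit $H\in\mathcal L$, there is no hyperplane $E\subset H^\perp$ on which $c_H(w)=\xi(w)\|w\|^2$ with $\xi$ linear.*

We prove this in Appendix B by evaluating $c_H$ exactly at the classical Ising point.

*Proof of Theorem 3.* For regular $H$, let $E_H$ be the $(n-2)$-dimensional space orthogonal to $H$ and $\nabla R(H)$. Write $\mathcal M=\mathbb RH\oplus\mathcal W$ with $\mathcal W\perp H$. Then $H$ is stationary for $R|_{\mathcal M}$ exactly when $\mathcal W\subset E_H$.

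Let $e_1,\dots,e_{M-1}$ be an orthonormal basis of $\mathcal W$. Since $G_{H+\epsilon w}(H,H)=O(\epsilon^2)$, the point $H$ is stationary for $\mathfrak g_{\mathcal M}$ exactly when

$$\sum_{j=1}^{M-1}\Gamma_H(w;e_j)=0\qquad\text{for all }w\in\mathcal W.\tag{15}$$

Suppose that Eq. (15) holds for every $\mathcal W\subset E_H$. If $M=2$, then $c_H=0$ on $E_H$.

If $M\ge3$, take $e_1=w/\|w\|$. Because $\dim E_H\ge M$, we can compare two bases that differ only in $e_2$. This gives $\Gamma_H(w;e)=\Gamma_H(w;e')$ for all orthonormal $e,e'\in E_H$ orthogonal to $w$. The quadratic form $\Gamma_H(w;\cdot)$ is therefore isotropic on $w^\perp\cap E_H$. For every unit $e$ in that space, Eq. (15) becomes

$$c_H(w)/\|w\|^2=-(M-2)\,\Gamma_H(w;e).$$

The right side is linear in $w$, and any two vectors of $E_H$ have a common unit normal in $E_H$. So $c_H(w)/\|w\|^2$ is linear on $E_H$.

Lemma 2 excludes both cases for almost every $H$. For such $H$, Eq. (15) is a nontrivial polynomial condition on the projector onto $\mathcal W$. It then holds only on a null set of $\mathcal W\subset E_H$.

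Finally, the pairs $(H,\mathcal W)$ with $H$ regular and $\mathcal W\subset E_H$ form a $C^1$ manifold of dimension

$$(n-1)+(M-1)(n-1-M)=M(n-M).$$

This equals the dimension of the space of all $\mathcal M$. By Fubini's theorem, the pairs obeying Eq. (15) form a null set. The map $(H,\mathcal W)\mapsto\mathbb RH\oplus\mathcal W$ is $C^1$ between manifolds of equal dimension, so it sends this set to a null set. ∎

### B. Complete controls and an exact sum rule

An exact link to randomness does exist if one uses all local probes and all values of $\mu$.

Let $\mathcal P_k$ be the set of Pauli strings on sites $1,\dots,k$ that act nontrivially on site $1$. Let $L_P$ be the sum of the translates of $P$. For $k\le N/2$, these operators are an orthonormal basis of all uniform controls of range at most $k$. Define their total susceptibility and their long-time memory,

$$\mathfrak g_k=\sum_{P\in\mathcal P_k}G_H(L_P,L_P),\qquad C_k=\sum_{P\in\mathcal P_k}\lim_{t_0\to\infty}\frac1{t_0}\int_0^{t_0}\langle L_P(t),L_P\rangle\,dt.$$

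**Theorem 4.** *Let $H$ be translation invariant and nondegenerate within each momentum sector. Let $\Pi_r$ be the purity of $r\le N/2$ adjacent spins, averaged over the joint eigenstates of energy and momentum. Then*

$$\sum_{k=1}^r\int_0^\infty\frac{2\mu\,\mathfrak g_k}N\,d\mu\;=\;4^r-1-\sum_{k=1}^rC_k\;=\;4^r-1-N\,(2^r\Pi_r-1).\tag{16}$$

*Proof.* The integral of $2\mu\omega^2/(\omega^2+\mu^2)^2$ over $\mu>0$ is $1$ for $\omega\ne0$ and $0$ for $\omega=0$. Each $L_P$ therefore contributes one minus its zero-frequency weight. Since $\sum_{k\le r}|\mathcal P_k|=4^r-1$, the first equality follows.

The operator $L_P$ conserves momentum, so its zero-frequency weight is $(N/\mathcal D)\sum_n\langle n|P|n\rangle^2$. Expanding the reduced state $\rho_n$ in Pauli strings and using translation invariance gives

$$2^r\,\mathrm{Tr}\rho_n^2=1+\sum_{k=1}^r\sum_{P\in\mathcal P_k}\langle n|P|n\rangle^2.$$

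Averaging over $n$ gives the second equality. ∎

The second equality is known in substance [16,17]. The first ties it to the geometric tensor. On any family meeting these hypotheses, minimal mean purity and minimal long-time memory coincide exactly with *maximal* integrated susceptibility.

## VII. Discussion

The geometric susceptibility divides the response of the eigenstates by the Hilbert–Schmidt size of a deformation. That size includes components that only change the spin basis. A small susceptibility may therefore mean only that the knobs barely change the physical system.

The same ambiguity affects the manifold of Ref. [1]. With $T_R=(hX-gZ)/\sqrt{g^2+h^2}$ and $L_{XZ}=(XZ+ZX)/\sqrt2$, one has

$$i[H,Y]=2\sqrt{g^2+h^2}\,T_R+2\sqrt2\,J\,L_{XZ}.$$

To first order, the extra control $L_{XZ}$ gives access to no new physical Hamiltonian. Yet by Eq. (3) its rescaled susceptibility is $(g^2+h^2)/(2J^2)$ times that of $T_R$. Adding it raises the weight of $T_R$ in the trace by about 60% at the reported optimum.

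Our results refute the conjecture as a general principle. They do not contradict the approximate agreement found numerically on the single manifold $\mathrm{span}\{X,Z,ZZ\}$, and Theorem 3 does not bound the distance between the extrema. We also do not prove that any particular chain is chaotic. The hypotheses of Theorem 2(b,c) say only that the relevant chains lie in the domain of the conjecture.

It remains open whether a version of Eq. (4) holds when the controls include every symmetric operator of a given range. For devices with restricted controls, minimizing the susceptibility is not by itself a reliable way to maximize chaos.

## Appendix A: Positivity of the Transverse Susceptibility

We prove Eq. (7) with a truncated square of the Hamiltonian, following the idea of Refs. [14,15]. Let $g^2+h^2+J^2=1$, $V=X-gH$ and $\tau=\mathrm{Tr}/\mathcal D$. The energy densities $e_a=gX_a+hZ_a+JZ_aZ_{a+1}$ obey

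$$\tau(e_ae_b)=\delta_{ab},\qquad i[H,e_a]=j_a-j_{a+1},\qquad j_a=-2gJ\,Z_{a-1}Y_a.$$

Let $\phi(r)$ equal $1$ for $|r|\le4$, decrease linearly to $0$ at $|r|=\ell+4$, and vanish beyond. For $N>4(\ell+6)$, define

$$Q=\sum_{a,b}\phi(a-b)\,(e_ae_b-\delta_{ab}).$$

*Overlap.* For $|a-b|>4$, every string in $e_ae_b$ acts on both $a$ and $b$, and so is orthogonal to $V$. Using $\tau(XH^2)=0$ and $\tau(H^3)=6NJh^2$,

$$\langle V,Q\rangle=\tau(VH^2)/N=-6gJh^2.$$

*Norm.* The terms with $|a-b|\le4$ have a total norm independent of $\ell$ and bounded in $N$. The products $e_ae_{a+r}$ with $r>4$ are orthonormal under $\tau$, and their sum in $Q$ has squared norm $4\sum_{r>4}\phi(r)^2$. Hence $\|Q\|^2=\frac43\ell+O(\sqrt\ell)$.

*Time derivative.* Summation by parts gives

$$i[H,Q]=2\sum_{a,b}\big[\phi(a-b)-\phi(a-b-1)\big]\,j_ae_b.$$

The bracket equals $\pm1/\ell$ for $2\ell$ separations and vanishes otherwise. At those separations $j_a$ and $e_b$ have disjoint supports, and the products are mutually orthogonal. Hence $\|[H,Q]\|^2=32g^2J^2/\ell$.

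Let $\nu$ be the spectral measure of $V$ under $\mathrm{ad}_H=[H,\cdot\,]$. The Cauchy–Schwarz inequality gives

$$\langle V,Q\rangle^2\le\Big(\mu\|Q\|^2+\frac{\|[H,Q]\|^2}\mu\Big)\int\frac{\mu\,d\nu(\omega)}{\omega^2+\mu^2}.$$

As $N\to\infty$, the correlation function of $V$ converges by the Lieb–Robinson bound, so $\nu$ converges weakly and the inequality persists. Choose $\ell=\lceil6gJ/\mu\rceil$. The bracket then tends to $40gJ/3$ as $\mu\to0$, so

$$\liminf_{\mu\to0}\int\frac{\mu\,d\nu}{\omega^2+\mu^2}\ge2.7\,gJh^4.$$

By (C), $\nu(\{0\})=0$, and therefore

$$\int\frac{\mu\,d\nu}{\omega^2+\mu^2}=\frac1\mu\int_0^\mu d\mu'\int\frac{2\mu'\omega^2\,d\nu}{(\omega^2+\mu'^2)^2}.$$

The inner integral is $\lim_{N\to\infty}2\mu'G_H(X,X)/N$ at regularization $\mu'$. Its upper limit as $\mu'\to0$ is at least the lower limit of its running average. This proves Eq. (7).

## Appendix B: Derivative of the Geometric Tensor at the Ising Point

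Here we prove Lemma 2. Let $H_*=ZZ$, and let $\mathcal V\subset H_*^\perp$ be the five-dimensional space of operators

$$v=aX+b(XZ+ZX)+zZ+x\,XX+y\,YY.$$

### 1. The cubic form

The operator $u=i[H_*,v]$ also equals $i[H_*+\epsilon v,v]$, so

$$G_{H_*+\epsilon v}(v,v)=N\big\langle u,(\mathrm{ad}_{H_*+\epsilon v}^2+\mu^2)^{-2}u\big\rangle.$$

Each term of $v$ changes the Ising energy by $0$ or $\pm4$. Hence $\mathrm{ad}_{H_*}^2u=16u$. With $u'=i[H_*,u]$, first-order perturbation theory gives

$$c_{H_*}(v)=-\frac{2N}{(16+\mu^2)^3}\,\partial_\epsilon\big\|[H_*+\epsilon v,u]\big\|^2\Big|_{\epsilon=0}=-\frac{4\,i\tau(v[u,u'])}{(16+\mu^2)^3}.$$

In the basis of spin configurations $s_i=\pm1$,

$$i\tau(v[u,u'])=\frac1{\mathcal D}\sum_{l,m,n}v_{lm}v_{mn}v_{nl}\,\omega_{mn}\omega_{nl}(\omega_{nl}-\omega_{mn}).$$

Only terms with $\omega_{mn}=-\omega_{nl}=\pm4$ contribute. Thus

$$c_{H_*}(v)=\frac{128\,\Sigma}{(16+\mu^2)^3},\qquad \Sigma=\frac1{\mathcal D}\sum_{\substack{l,m,n\\E_l=E_m}}(E_n-E_l)\,v_{lm}v_{mn}v_{nl}.$$

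*Terms with $l=m$.* After symmetrizing in $l$ and $n$, the summand is $\frac12(E_n-E_l)(v_{ll}-v_{nn})|v_{ln}|^2$. A single flip with neighbor sum $\kappa$ gives $-2z\kappa(a+b\kappa)^2$, whose average is $-8abz$. Double flips average to zero over the two outer spins.

*Three distinct configurations.* For $N\ge4$, these consist of a configuration $s$ and the two obtained from it by flipping one or the other end of a bond. Label the bond $(1,2)$ and let $\beta=s_1s_2$. The product of the three matrix elements is

$$[a+b(s_0+s_2)]\,[a+b(s_1+s_3)]\,(x+y\beta).$$

Each single flip changes the energy by $0$ or $-4\beta$, independently and with equal probability. Average at fixed $\beta$.

- With probability $\frac14$, both flips change the energy. Then $E_n-E_l=4\beta$, and the first two factors average to $a^2+4b^2\beta$.
- With probability $\frac12$, exactly one does. Then $E_n-E_l=-4\beta$, and they average to $a^2$.

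Including the two orderings of $l$ and $m$, each bond contributes the average over $\beta$ of $2(4b^2-a^2\beta)(x+y\beta)$. This is $8b^2x-2a^2y$.

Adding the two kinds of terms gives

$$c_{H_*}(v)=-\frac{256N}{(16+\mu^2)^3}\,\big(a^2y+4abz-4b^2x\big).\tag{B1}$$

### 2. An algebraic obstruction

Complexify $\mathcal V$, and let $q(v)$ be the complex quadratic form extending $\|v\|^2$. Let $\mathcal B$ be the set of cubics of the form $\xi q+\zeta p$, where $\xi$ and $\zeta\ne0$ are linear and $p$ is quadratic. These are the cubics that equal $\xi q$ on some hyperplane $\zeta=0$.

The set $\mathcal B$ is defined by polynomial equations. Indeed, $q$ is irreducible, so for each $\zeta\ne0$ the cubics $\xi q+\zeta p$ form a linear space of the same dimension, $5+15-1=19$. Membership in this space is the vanishing of minors that are homogeneous in $\zeta$. Eliminating the projective variable $\zeta$ leaves an algebraic set.

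The cubic (B1) is not in $\mathcal B$. Suppose that it equaled $\xi q$ on a hyperplane $\zeta=0$. That hyperplane meets the three-dimensional space $a=b=0$ in dimension at least two. Since $q$ is nondegenerate on $a=b=0$, the intersection contains a vector $v_0$ with $q(v_0)\ne0$.

Along any line $v+tv_0$ in the hyperplane, (B1) has degree at most one in $t$, while $q$ has degree two. So $\xi$ vanishes on the hyperplane, and $\zeta$ divides (B1). But (B1) is irreducible, because it is linear in $(x,y,z)$ with coefficients proportional to $b^2$, $a^2$ and $ab$, which have no common factor. This is a contradiction.

### 3. Extension to almost every Hamiltonian

By the previous step, some polynomial $F$ in the coefficients of a cubic vanishes on $\mathcal B$ but not at (B1). For unit $H\ne-H_*$, the reflection

$$O_Hv=v-\frac{\langle H,v\rangle}{1+\langle H,H_*\rangle}(H+H_*)$$

maps $\mathcal V$ isometrically into $H^\perp$. For $\mu>0$, the function $H\mapsto F(c_H\circ O_H)$ is real analytic on the connected punctured sphere. It is nonzero at $H_*$, so its zeros form a null set.

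If $c_H(w)=\xi(w)\|w\|^2$ on a hyperplane of $H^\perp$, then $c_H\circ O_H\in\mathcal B$, and $H$ lies in this null set. This proves Lemma 2.
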